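\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Perfect matchings in hypergraphs by a convexity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of J.~Han's upper bound on the minimum $d$-degree that forces a perfect matching in a $k$-uniform hypergraph, for $d<k/2$. The argument in fact gives the optimal constant.
Its core is a new proof of Feige's inequality by a single induction, based on Jensen's inequality and a tangent line estimate.
As in Han's paper, a theorem of Treglown and Zhao provides the passage from fractional matchings to matchings.
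\end{abstract}

\maketitle

\section{Introduction}

\subsection{Perfect matchings and minimum degrees}

Let $H=(V,E)$ be a \emph{$k$-graph}, so that $E\subseteq\binom Vk$, and let $1\le d\le k-1$.
For a $d$-set $L\subseteq V$, write $\deg_H(L)$ for the number of edges that contain $L$, and let $\delta_d(H)$ be the least of these numbers.
A \emph{perfect matching} is a set of edges that partitions $V$.
For $n\in k\mathbb N$, the threshold $m_d(k,n)$ is the least integer $m$ for which $\delta_d(H)\ge m$ guarantees a perfect matching in an $n$-vertex $k$-graph $H$.
All asymptotic notation refers to $n\to\infty$ with $k$ and $d$ fixed.

There are two standard obstructions to a perfect matching.
The first consists of all $k$-sets that meet a given set of $n/k-1$ vertices. Its minimum $d$-degree is $(c(k,d)+o(1))\binom{n-d}{k-d}$, where
\[
c(k,d):=1-\left(1-\frac1k\right)^{k-d}.
\]
The second comes from parity. Choose a non-empty proper subset $A$ of $V$. If $|A|$ is odd, one may take all $k$-sets $e$ with $|e\cap A|$ even; if $|A|-n/k$ is odd, one may take all $k$-sets $e$ with $|e\cap A|$ odd.
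The largest minimum $d$-degree of such a $k$-graph is denoted by $\delta(n,k,d)$, and it equals $(1/2+o(1))\binom{n-d}{k-d}$; see \cite{TZ12}.

It was conjectured in \cite{HPS,KO} that these obstructions determine $m_d(k,n)$ asymptotically.
For large $n$, the equality $m_d(k,n)=\delta(n,k,d)+1$ was established by R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS} when $d=k-1$, and by Treglown and Zhao \cite{TZ12,TZ13} when $d\ge k/2$.
In the remaining range, following work of K\"uhn, Osthus and Townsend \cite{KOT}, J.~Han proved the following bound.

\begin{theorem}[\cite{Han}]\label{thm:han}
Let $k\ge3$ and $1\le d<k/2$ be integers, and let $n\in k\mathbb N$. Then
\[
m_d(k,n)\le\max\left\{\delta(n,k,d)+1,\ (g(k,d)+o(1))\binom{n-d}{k-d}\right\},
\]
where
\[
g(k,d):=1-\left(1-\frac{(k-d)(k-2d-1)}{(k-1)^2}\right)\left(1-\frac1k\right)^{k-d}.
\]
\end{theorem}

The purpose of this note is to give a simpler proof. We obtain the theorem in the following form.

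\begin{theorem}\label{thm:int}
Let $k\ge3$ and $1\le d\le k-1$ be integers, and let $n\in k\mathbb N$. Then
\[
m_d(k,n)\le\max\left\{\delta(n,k,d)+1,\ (c(k,d)+o(1))\binom{n-d}{k-d}\right\}.
\]
\end{theorem}

If $d<k/2$, then $k-2d-1\ge0$ and so $c(k,d)\le g(k,d)$. Hence Theorem~\ref{thm:int} contains Theorem~\ref{thm:han}.
The statement of Theorem~\ref{thm:int} is not new. After the improvements in \cite{FJ,FK}, it became a consequence of the proof of Feige's conjecture in 2026, which we discuss in Section~\ref{sec:feige}.

The exact thresholds found in \cite{Han}, for $0.42k\le d<k/2$ and for $(k,d)\in\{(12,5),(17,7)\}$, are all covered by the next statement, which is also known.

\begin{corollary}
If $2k/5\le d<k/2$, then $m_d(k,n)=\delta(n,k,d)+1$ for all large $n\in k\mathbb N$.
\end{corollary}

\begin{proof}
The hypothesis forces $k\ge5$. Since $(1-1/k)^k$ increases with $k$, we have
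$1-c(k,d)\ge(1-1/k)^{3k/5}\ge(4/5)^3>1/2$.
So for large $n$ the maximum in Theorem~\ref{thm:int} is $\delta(n,k,d)+1$. The parity construction gives the reverse inequality.
\end{proof}

\subsection{Perfect fractional matchings}

A \emph{perfect fractional matching} of $H$ is a weighting $w:E\to[0,1]$ with $\sum_{e\ni v}w(e)=1$ for every vertex $v$.
Let $f_d(k,n)$ be the least integer $m$ for which $\delta_d(H)\ge m$ guarantees such a weighting in an $n$-vertex $k$-graph, and put
\[
c^*_{k,d}:=\limsup_{n\to\infty}f_d(k,n)\Big/\binom{n-d}{k-d}.
\]
The work in \cite{Han} lies in showing that $c^*_{k,d}\le g(k,d)$.
That proof uses shifting, Frankl's shadow inequality and a variant of his inequality for cross-dependent families \cite{Frankl}, and two propositions from \cite{KOT}.
In Sections~\ref{sec:prob} and~\ref{sec:frac} we prove the following sharp bound from first principles. In this form it appears in \cite[Theorem~1]{MS}.

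\begin{theorem}\label{thm:frac}
Let $1\le d<k\le n$ be integers. If an $n$-vertex $k$-graph $H$ has no perfect fractional matching, then
\[
\delta_d(H)\le c(k,d)\,\frac{n^{k-d}}{(k-d)!}.
\]
In particular, $c^*_{k,d}\le c(k,d)$.
\end{theorem}

To return to matchings we quote the same result as \cite{Han} does. It expresses $m_d(k,n)$ through $c^*_{k,d}$ and leaves the value of $c^*_{k,d}$ open. Apart from textbook facts, it is the only result that we use without proof in deriving Theorems~\ref{thm:han} and~\ref{thm:int}.

\begin{theorem}[Treglown and Zhao {\cite[Theorem~2]{TZ16}}]\label{thm:TZ}
For fixed integers $k\ge3$ and $1\le d\le k-1$, and for $n\in k\mathbb N$,
\[
m_d(k,n)=\max\left\{\delta(n,k,d)+1,\ (c^*_{k,d}+o(1))\binom{n-d}{k-d}\right\}.
\]
\end{theorem}

Substituting the bound of Theorem~\ref{thm:frac} into Theorem~\ref{thm:TZ} gives Theorem~\ref{thm:int}, and with it Theorem~\ref{thm:han}.

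\subsection{Feige's inequality}\label{sec:feige}

Alon, Frankl, Huang, R\"odl, Ruci\'nski and Sudakov \cite{AFHRRS} connected fractional matchings with tail bounds for sums of independent random variables, and Ferber and Jain \cite{FJ} applied this connection to a conjecture of Feige \cite{Feige}.
The bound that we need is the following sharp form of that conjecture.

\begin{theorem}\label{thm:feige}
Let $\ell\ge1$ be an integer, let $d\ge1$ be real, and put $k:=\ell+d$.
If $X_1,\dots,X_\ell$ are independent non-negative random variables with $\E X_i\le1$, then
\[
\Prob(X_1+\dots+X_\ell<k)\ge\left(1-\frac1k\right)^{\ell}.
\]
\end{theorem}

Theorem~\ref{thm:feige} is due to Fu, Y.~Han, Wang, Yan, Zhang and Zhou \cite{Fu}, and for $d=1$ also to Nie and Wei \cite{NW}. Both papers rely on a theorem of Vlassis and Thomas \cite{VT}.
Ling \cite{Ling} then gave a self-contained proof of the more general conjecture of Samuels, which Y.~Han and Nie \cite{HN} simplified and refined.

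The simplest earlier proof of Theorem~\ref{thm:feige} that we know, and the closest to ours, is that of Milojevi\'c and Sudakov \cite{MS}, which builds on \cite{HN,Ling}.
It first reduces to two-point distributions, by approximation and linear programming, and then replaces the variables one at a time by their lower values. One lemma bounds the effect of a replacement. Another uses a conditional covariance identity to show that a suitable variable can always be found.

Our proof works with the given variables in the given order. It needs no reduction, no replacements and no covariances: the three lemmas of \cite{MS} give way to the short induction in Lemma~\ref{lem:key}, and this induction is the contribution of the present note.
The estimate that it produces has the same shape as those in \cite{Ling,MS}. In particular, the expression $(1-1/a)^{a-d}$ and the use of Bernoulli's inequality already occur there, with $a$ equal to the conditional mean of $k-\sum X_i$ given that it is positive. This conditional mean is also the parameter in \cite{HN}.

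\section{Proof of Theorem~\ref{thm:feige}}\label{sec:prob}

Write $z_+:=\max\{z,0\}$. For $0\le j\le\ell$ and $u\in\mathbb R$, define
\[
W_j:=\sum_{i=1}^j(X_i-1),\qquad F_j(u):=\Prob(W_j<u),\qquad G_j(u):=\E(u-W_j)_+.
\]
The function $z_+$ is convex and non-decreasing, and $\E(X_j-1)\le0$. So Jensen's inequality, applied to $X_j$ with $W_{j-1}$ held fixed, gives
\begin{equation}\label{eq:jensen}
G_j(u)\ge G_{j-1}(u)\ge\dots\ge G_0(u)\ge u.
\end{equation}
Taking expectations in $(z-h)_+\ge z_+-h\one_{\{z>0\}}$ with $z=s-W_j$ gives the tangent line estimate
\begin{equation}\label{eq:tangent}
G_j(s-h)\ge G_j(s)-hF_j(s).
\end{equation}

The idea is to follow a point $s$ at which $G_j(s)>aF_j(s)$ while $j$ decreases.
Such a point moves to the right by at most $1$ in each step, and it must lie beyond $a$ when $j=0$. By \eqref{eq:tangent}, a move of length $h$ costs a factor no worse than $1-h/a$.

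\begin{lemma}\label{lem:key}
Let $a>1$ and $0\le j\le\ell$. If $s\le u\le a$ and $G_j(s)>aF_j(s)$, then
\[
G_j(u)\ge a\left(1-\frac1a\right)^{a-u}.
\]
\end{lemma}

\begin{proof}
Put $q:=1-1/a$ and $D_j:=G_j-aF_j$. By Bernoulli's inequality,
\begin{equation}\label{eq:bernoulli}
1-h/a\ge q^h\qquad\text{for }0\le h\le1.
\end{equation}
We use induction on $j$. Since $D_0(s)=(s-a)\one_{\{s>0\}}\le0$ for $s\le a$, there is nothing to prove when $j=0$.

Let $j\ge1$. If $u\ge a-1$, then $G_j(u)\ge u\ge aq^{a-u}$ by \eqref{eq:jensen} and by \eqref{eq:bernoulli} with $h=a-u$. So assume that $u<a-1$.
By independence,
\[
0<D_j(s)=\E D_{j-1}(s+1-X_j).
\]
As $X_j\ge0$, there is a point $s'\le s+1\le u+1<a$ with $D_{j-1}(s')>0$.

If $s'\le u$, then $G_{j-1}(u)\ge aq^{a-u}$ by the induction hypothesis.
Otherwise $h:=s'-u$ lies in $(0,1]$, and
\[
G_{j-1}(u)\ge G_{j-1}(s')-hF_{j-1}(s')\ge\left(1-\frac ha\right)G_{j-1}(s')\ge q^h\cdot aq^{a-s'}=aq^{a-u}.
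\]
Here we used \eqref{eq:tangent}, then $D_{j-1}(s')>0$, and then \eqref{eq:bernoulli} together with the induction hypothesis at the point $s'$.
In both cases the lemma follows, because $G_j(u)\ge G_{j-1}(u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:feige}]
Let $p:=(1-1/k)^\ell$, and suppose for a contradiction that $F_\ell(d)=\Prob(\sum X_i<k)<p$.
By \eqref{eq:jensen} and the non-negativity of the $X_i$,
\[
d\le G_\ell(d)=\E\Big(k-\sum X_i\Big)_+\le kF_\ell(d)<kp.
\]
Thus $a:=G_\ell(d)/p$ satisfies $d<a<k$ and $G_\ell(d)=ap>aF_\ell(d)$.
Lemma~\ref{lem:key} with $s=u=d$ now gives
\[
p\ge\varphi(a),\qquad\text{where }\varphi(x):=\left(1-\frac1x\right)^{x-d}.
\]
But $\varphi$ is strictly decreasing for $x>1$, since $d\ge1$ implies
\[
(\log\varphi)'(x)=\log\left(1-\frac1x\right)+\frac{x-d}{x(x-1)}<-\frac1x+\frac1x=0.
\]
Hence $\varphi(a)>\varphi(k)=p$, a contradiction.
\end{proof}

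\section{Proof of Theorem~\ref{thm:frac}}\label{sec:frac}

This step is the duality argument of \cite{AFHRRS}, arranged as in \cite{MS}. We phrase it with Farkas' lemma, which shortens the rescaling.
For $y:V\to\mathbb R$ and $T\subseteq V$, write $y(T):=\sum_{v\in T}y(v)$.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
By assumption, the all-ones vector in $\mathbb R^V$ is not a non-negative combination of the indicator vectors of the edges.
Farkas' lemma therefore provides $y:V\to\mathbb R$ with $y(V)<0$ and $y(e)\ge0$ for every $e\in E$.
Let $L$ consist of $d$ vertices with the smallest values of $y$.
Then $y(L)<0$, and we scale $y$ so that $y(L)=-d$. It follows that $y(v)\ge-1$ for all $v\notin L$.

Set $x(v):=0$ for $v\in L$ and $x(v):=y(v)+1$ for $v\notin L$.
Then $x\ge0$, and $x(T)=y(T)+|T|$ whenever $T\supseteq L$. In particular,
\[
x(V)<n,\qquad\text{and}\qquad x(e\setminus L)=x(e)\ge k\quad\text{for every edge }e\supseteq L.
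\]

Let $\ell:=k-d$, and choose $v_1,\dots,v_\ell\in V$ independently and uniformly at random.
The variables $X_i:=x(v_i)$ are independent and non-negative, with mean less than $1$.
For each edge $e\supseteq L$, all $\ell!$ orderings of $e\setminus L$ are outcomes with $\sum X_i\ge k$, and different edges give different outcomes.
By Theorem~\ref{thm:feige},
\[
\frac{\ell!\,\deg_H(L)}{n^\ell}\le\Prob(X_1+\dots+X_\ell\ge k)\le1-\left(1-\frac1k\right)^\ell=c(k,d).
\]
This proves the bound on $\delta_d(H)$. Since $n^\ell/\ell!=(1+o(1))\binom{n-d}{k-d}$, we also get $c^*_{k,d}\le c(k,d)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFHRRS}
N.~Alon, P.~Frankl, H.~Huang, V.~R\"odl, A.~Ruci\'nski and B.~Sudakov,
Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels,
\emph{J. Combin. Theory Ser. A} 119 (2012), 1200--1215.

\bibitem{Feige}
U.~Feige,
On sums of independent random variables with unbounded variance and estimating the average degree in a graph,
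\emph{SIAM J. Comput.} 35 (2006), 964--984.

\bibitem{FJ}
A.~Ferber and V.~Jain,
Uniformity-independent minimum degree conditions for perfect matchings in hypergraphs,
arXiv:1903.12207.

\bibitem{Frankl}
P.~Frankl,
Improved bounds for Erd\H{o}s' Matching Conjecture,
\emph{J. Combin. Theory Ser. A} 120 (2013), 1068--1072.

\bibitem{FK}
P.~Frankl and A.~Kupavskii,
The Erd\H{o}s Matching Conjecture and concentration inequalities,
\emph{J. Combin. Theory Ser. B} 157 (2022), 366--400.

\bibitem{Fu}
W.~Fu, Y.~Han, G.~Wang, J.~Yan, P.~Zhang and Z.~Zhou,
Sharp small-deviation inequalities for sums of independent nonnegative random variables,
arXiv:2607.23980.

\bibitem{HPS}
H.~H\`an, Y.~Person and M.~Schacht,
On perfect matchings in uniform hypergraphs with large minimum vertex degree,
\emph{SIAM J. Discrete Math.} 23 (2009), 732--748.

\bibitem{Han}
J.~Han,
Perfect matchings in hypergraphs and the Erd\H{o}s matching conjecture,
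\emph{SIAM J. Discrete Math.} 30 (2016), 1351--1357; arXiv:1512.07177.

\bibitem{HN}
Y.~Han and Z.~Nie,
A sharp refinement of Samuels' inequality via cap moves,
arXiv:2608.22816.

\bibitem{KO}
D.~K\"uhn and D.~Osthus,
Embedding large subgraphs into dense graphs,
in \emph{Surveys in Combinatorics 2009}, Cambridge University Press, 2009, 137--167.

\bibitem{KOT}
D.~K\"uhn, D.~Osthus and T.~Townsend,
Fractional and integer matchings in uniform hypergraphs,
\emph{European J. Combin.} 38 (2014), 83--96.

\bibitem{Ling}
Z.~Ling,
On Samuels' conjecture,
arXiv:2608.18392.

\bibitem{MS}
A.~Milojevi\'c and B.~Sudakov,
Perfect matchings in hypergraphs and Feige's inequality,
arXiv:2610.10380.

\bibitem{NW}
Z.~Nie and J.~Wei,
On Feige's conjecture,
arXiv:2607.24528.

\bibitem{RRS}
V.~R\"odl, A.~Ruci\'nski and E.~Szemer\'edi,
Perfect matchings in large uniform hypergraphs with large minimum collective degree,
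\emph{J. Combin. Theory Ser. A} 116 (2009), 613--636.

\bibitem{TZ12}
A.~Treglown and Y.~Zhao,
Exact minimum degree thresholds for perfect matchings in uniform hypergraphs,
\emph{J. Combin. Theory Ser. A} 119 (2012), 1500--1522.

\bibitem{TZ13}
A.~Treglown and Y.~Zhao,
Exact minimum degree thresholds for perfect matchings in uniform hypergraphs II,
\emph{J. Combin. Theory Ser. A} 120 (2013), 1463--1482.

\bibitem{TZ16}
A.~Treglown and Y.~Zhao,
A note on perfect matchings in uniform hypergraphs,
\emph{Electron. J. Combin.} 23 (2016), no.~1, Paper 1.16; arXiv:1503.03357.

\bibitem{VT}
N.~Vlassis and P.~S. Thomas,
An exact distribution-free test for means of nonnegative random variables,
arXiv:2607.08415.

\end{thebibliography}

\end{document}
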